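\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{The Weyl constant and complete spectral asymptotics for the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalue counting function of the continuum random tree is known to satisfy $N(\lambda)\sim C_0\lambda^{2/3}$. We identify $C_0$ through the differential equation $t\Phi''=\Phi^2-t$, and show that the mean of $N(\lambda)$ has an asymptotic expansion to all orders, with second term $1/3$. We also compute the asymptotic variance. More generally, we obtain complete expansions for all exponential moments of $N(\lambda)$, and for the probability that $N(\lambda)=k$ whenever $k$ is of order $\lambda^{2/3}$.
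\end{abstract}

\section{Introduction}

The continuum random tree is the scaling limit of many families of random graph trees, and its Laplacian is one of the few natural operators on a random fractal whose spectrum can be studied in detail. Let $\mathcal{T}$ be the tree coded by a normalised Brownian excursion, and let $N(\lambda)$ be the number of eigenvalues of its natural Dirichlet form that do not exceed $\lambda$ (see Section \ref{crtsec} for definitions). Croydon and Hambly proved in \cite{CH}, Theorem 2, that $\lambda^{-2/3}N(\lambda)$ converges in mean and almost surely to a constant $C_0\in(0,\infty)$. Their proof uses the renewal theorem, and expresses $C_0$ as an integral involving the unknown counting functions themselves. In this article we determine $C_0$, the next term in the mean and the asymptotic variance, and we describe the law of $N(\lambda)$ to all orders.

The constants come from two ordinary differential equations on $(0,\infty)$:
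\begin{align}
t\Phi''(t)&=\Phi(t)^2-t, && 0\le\Phi(t)\le\sqrt t,\label{Phi}\\
t\Psi''(t)&=2\Phi(t)\Psi(t), && \Psi\mbox{ bounded},\quad\Psi(0+)=1.\label{Psi}
\end{align}
We will see that each has exactly one solution, and that
\[\alpha:=\Phi'(0+),\qquad\beta:=-\Psi'(0+)\]
are finite.

\begin{thm}\label{first}
There are constants $C_j$ and $V_j$ such that, for every $n\ge1$, as $\lambda\to\infty$,\\
(a)
\[\E N(\lambda)=C_0\lambda^{2/3}+\frac13+\sum_{j=2}^nC_j\lambda^{-2(j-1)/3}+O(\lambda^{-2n/3}),\qquad C_0=\frac{\sqrt3\,\alpha}{2^{4/3}\pi};\]
(b)
\[\mathrm{Var}\,N(\lambda)=\sum_{j=0}^nV_j\lambda^{-2(j-1)/3}+O(\lambda^{-2n/3}),\qquad V_0=\frac{C_0}{3}-\frac{3\beta^2}{2^{10/3}\pi^2}>0.\]
\end{thm}

A short calculation at the end of the article gives $0.250<C_0<0.260$. Numerically, $C_0\approx0.257$ and $V_0\approx0.023$. The existence of these expansions, and of similar ones for all cumulants, follows from our second result.

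\begin{thm}\label{second}
There are functions $\Lambda,A_0,A_1,\dots$, holomorphic on a complex neighbourhood of $\R$ and real on $\R$, with $A_0>0$ on $\R$, such that the following hold as $\lambda\to\infty$.\\
(a) For every $n\ge1$, locally uniformly for $s$ in this neighbourhood,
\[\E e^{sN(\lambda)}=e^{\Lambda(s)\lambda^{2/3}}\Big(\sum_{j=0}^{n-1}A_j(s)\lambda^{-2j/3}+O(\lambda^{-2n/3})\Big).\]
(b) Given $y_0\in(0,\pi]$ and a compact set of real $s$, there is an $\varepsilon>0$ such that, uniformly for these $s$ and for $y_0\le|y|\le\pi$,
\[\E e^{(s+iy)N(\lambda)}=O\big(e^{(\Lambda(s)-\varepsilon)\lambda^{2/3}}\big).\]
(c) $\Lambda''>0$ on $\R$, and $\Lambda'(\R)=(0,\infty)$.
\end{thm}

This gives the individual probabilities throughout the large deviation range. For $x>0$, let $s_x$ solve $\Lambda'(s_x)=x$, and set $I(x):=xs_x-\Lambda(s_x)$.

\begin{thm}\label{third}
There are real analytic functions $B_j$ on $(0,\infty)$, with $B_0(x)=A_0(s_x)/\sqrt{2\pi\Lambda''(s_x)}$, such that for every $n\ge1$, as $\lambda\to\infty$,
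\[\P(N(\lambda)=k)=\lambda^{-1/3}e^{-I(x)\lambda^{2/3}}\Big(\sum_{j=0}^{n-1}B_j(x)\lambda^{-2j/3}+O(\lambda^{-2n/3})\Big),\]
uniformly over integers $k$ for which $x:=k\lambda^{-2/3}$ lies in a compact subset of $(0,\infty)$.
\end{thm}

We now compare these statements with earlier work. In their study of stable trees, Croydon and Hambly sharpened the mean asymptotics of \cite{CH} to $\E N(\lambda)=C_0\lambda^{2/3}+O(1)$, see \cite{CHstable}, Remark 1.2. By analogy with the boundary term in Weyl's law for a manifold, they regarded a constant as the natural second term. Charmoy, Croydon and Hambly \cite{CCH} then proved a central limit theorem for $\lambda^{-1/3}(N(\lambda)-C_0\lambda^{2/3})$. They did not evaluate the limiting variance, and conjectured that it is positive. These three articles rest on renewal theory and general branching processes. Here we follow the Dirichlet-to-Neumann map at the root jointly with the eigenvalue count. This pair satisfies an exact recursion, so that no bracketing error appears. We do not have closed forms for $\alpha$ and $\beta$, and Theorem \ref{third} does not cover $x\to0$ or $x\to\infty$.

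Several ideas are borrowed from other settings. Counting eigenvalues by the explosions of a Riccati process is classical for one-dimensional disordered systems \cite{FL}, and Sturm's theorem is known for finite metric trees \cite{Schap}. Nonlinear differential equations for the Laplace transform of the conductance of a random tree appear in \cite{Stinch} and \cite{CLG}. The square-root singularity in Section \ref{quadsec} is found by the Drmota--Lalley--Woods method (\cite{FS}, Section VII.6), of which an infinite-dimensional version is given in \cite{DGM}. The passage from an estimate like Theorem \ref{second} to limit theorems is standard, see \cite{FMN} and \cite{FS}, Chapter IX.

Two consequences can be read off at once. Let $p_t(x,y)$ be the heat kernel of $\mathcal{T}$, $\mu$ its mass measure and $\rho$ its root. Integrating Theorem \ref{first}(a) against $te^{-t\lambda}d\lambda$, and using invariance under random re-rooting \cite{Aldous2}, we can refine the mean results in Corollaries 3 and 4 of \cite{CH}.

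\begin{cor}
As $t\to0$,
\[\E p_t(\rho,\rho)=\E\int_{\mathcal{T}}p_t(x,x)\mu(dx)=\frac{\sqrt3\,\Gamma(5/3)\alpha}{2^{4/3}\pi}\,t^{-2/3}+\frac13+O(t^{2/3}).\]
\end{cor}

Next, Theorem \ref{second}(a) near $s=0$, together with $\Lambda''(0)>0$, is the hypothesis of Hwang's quasi-powers theorem (\cite{FS}, Theorem IX.8). This gives the following rate, which is optimal because the largest atom of $N(\lambda)$ has order $\lambda^{-1/3}$.

\begin{cor}
The Kolmogorov distance between the law of $(N(\lambda)-C_0\lambda^{2/3})/(V_0^{1/2}\lambda^{1/3})$ and the standard normal law is $O(\lambda^{-1/3})$.
\end{cor}

The article is arranged as follows. Section \ref{crtsec} introduces the tree and its Dirichlet-to-Neumann map. In Section \ref{spinesec} we decompose the eigenvalue problem along a spine. This leads in Section \ref{quadsec} to a quadratic equation in an algebra of measures, from which Theorems \ref{second} and \ref{third} are deduced in Section \ref{specsec}. The constants of Theorem \ref{first} are computed in Section \ref{constsec}.

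\section{Continuum random tree}\label{crtsec}

An excursion $W$ of duration $\sigma$ defines the pseudo-metric $d(s,t):=W_s+W_t-2\min_{[s\wedge t,s\vee t]}W$ on $[0,\sigma]$. The quotient is a compact real tree. We root it at $\rho:=[0]$ and equip it with the image $\mu$ of Lebesgue measure. As in \cite{CH}, the continuum random tree $\mathcal{T}$ is obtained from the normalised Brownian excursion, with no factor of $2$.

Consider first any rooted compact real tree $T$ with a finite non-atomic measure $\mu$ of full support. Write $\sigma$ for its mass and $\hgt(T)$ for its height. Its natural Dirichlet form is
\[\mathcal{E}(f,f):=\int_T|\nabla f|^2,\]
where the integral is with respect to length, and the domain $\mathcal{F}$ consists of the absolutely continuous functions of finite energy. This is the form whose resistance metric is $d$, see \cite{Kigami} and \cite{AEW}. Set
\[\mathcal{F}_0:=\{f\in\mathcal{F}:f(\rho)=0\},\qquad Q_z(f,g):=\mathcal{E}(f,g)+z\int_Tfg\,d\mu.\]
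The eigenvalue counting function $N(\lambda)$ is the largest dimension of a subspace of $\mathcal{F}$ on which $Q_{-\lambda}\le0$. Replacing $\mathcal{F}$ by $\mathcal{F}_0$ gives the counting function $N^D$ of the Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$. Unlike in \cite{CH}, the Dirichlet condition is imposed at the root only. The Dirichlet Green kernel at $(x,y)$ is the height of the last common ancestor of $x$ and $y$. Taking its trace gives
\begin{equation}\label{small}
\sum_j\lambda_j^{-1}\le\sigma\hgt(T).
\end{equation}

If $-z$ is not a Dirichlet eigenvalue, there is a unique $\psi_z\in\mathcal{F}$ that equals $1$ at $\rho$ and is $Q_z$-orthogonal to $\mathcal{F}_0$. The Dirichlet-to-Neumann map is $m(z)=m_T(z):=Q_z(\psi_z,\psi_z)$.

\begin{lem}\label{mlem}
(a) The function $m$ is meromorphic with infinitely many poles, and $m'(z)=\int\psi_z^2d\mu$. For $z>0$ we have $0<m(z)\le z\sigma$, and $m(z)/z\to\sigma$ as $z\to0$. If $\sigma\hgt(T)\le1/2$, then $|m(-1)|\le2\sigma$.\\
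(b) If $\lambda$ is not a Dirichlet eigenvalue, then $N(\lambda)=N^D(\lambda)+\one_{\{m(-\lambda)\le0\}}$.\\
(c) For $z>0$, the resolvent kernel of $(\mathcal{E},\mathcal{F})$ at $(\rho,\rho)$ is $1/m(z)$, and
\[\int_0^\infty\frac{N(\lambda)-N^D(\lambda)}{(z+\lambda)^2}\,d\lambda=\frac{m'(z)}{m(z)}.\]
\end{lem}
\begin{proof}
Expand $1=\sum_jc_je_j$ in orthonormal Dirichlet eigenfunctions. Then
\[\psi_z=\sum_j\frac{c_j\lambda_j}{z+\lambda_j}e_j\quad\mbox{in }L^2(\mu),\qquad m(z)=Q_z(\psi_z,1)=z\sum_j\frac{c_j^2\lambda_j}{z+\lambda_j}.\]
Here $\sum c_j^2=\sigma$. Infinitely many $c_j$ are non-zero, since each $e_j$ is continuous and vanishes at $\rho$. With (\ref{small}), this proves (a). The $Q_z$-orthogonal decomposition $\mathcal{F}=\mathcal{F}_0\oplus\R\psi_z$ gives (b). It also shows that the two resolvent kernels differ by $\psi_z(x)\psi_z(y)/m(z)$, and taking the trace gives (c).
\end{proof}

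It will be convenient to fix the spectral parameter and let the mass vary. Let $\n$ be It\^o's measure of positive Brownian excursions, regarded as a measure on trees and normalised by
\[\n(\sigma\in dv)=(8\pi)^{-1/2}v^{-3/2}dv.\]
For $q>0$ we always write $p:=\sqrt{q/2}$, so that
\begin{equation}\label{ito}
\n[1-e^{-q\sigma}]=p,\qquad\n[\sigma e^{-q\sigma}]=\frac1{4p},\qquad\n[\sigma^2e^{-q\sigma}]=\frac1{16p^3}.
\end{equation}
Given $\sigma=v$, the tree $T$ is a copy of $\mathcal{T}$ with distances multiplied by $v^{1/2}$ and masses by $v$. In this coupling
\begin{equation}\label{scale}
N_T(\lambda)=N_{\mathcal{T}}(\lambda v^{3/2}),\qquad m_T(z)=v^{-1/2}m_{\mathcal{T}}(zv^{3/2}),
\end{equation}
and $N^D$ scales like $N$. In particular, $1$ is $\n$-a.e.\ not a Dirichlet eigenvalue, and we may set
\[D:=N^D(1),\qquad M:=m(-1),\qquad\mbox{so that}\qquad N(1)=D+\one_{\{M\le0\}}.\]
Under $\P$ and $\E$, the functions $N$, $N^D$ and $m$ refer to $\mathcal{T}$. The letters $c$ and $C$ denote positive constants whose values may change.

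\begin{lem}\label{expmom}
For every $s\in\R$ there is a $C$ such that $\E e^{sN(v^{3/2})}\le e^{C(1+v)}$ for all $v>0$. Consequently $\n[\sigma e^{-q\sigma+sD}]<\infty$ for large $q$.
\end{lem}
\begin{proof}
Let $W$ have duration $v$, and partition $[0,v]$ into intervals $J$ with $|J|\osc(W;J)\le1/8$. The image of $J$ is a subtree of diameter at most $2\osc(W;J)$. Outside a countable set, each point of the tree lies in at most two of these subtrees. Hence, if $f\in\mathcal{F}$ satisfies $\int_Jf([t])dt=0$ for every $J$, then
\[\int f^2d\mu\le\sum_J2|J|\osc(W;J)\int_{[J]}|\nabla f|^2\le\tfrac12\mathcal{E}(f,f).\]
So $N(1)$ is at most the number of intervals. Subdividing $J_k:=[k,k+1]\cap[0,v]$ into equal parts gives
\[N(1)\le\sum_{0\le k<v}\big(1+8\osc(W;J_k)\big).\]
Now $W$ is the norm of a three-dimensional Brownian bridge $B_t-tB_v/v$. Therefore $\sum_k\osc(W;J_k)\le2\sum_{i=1}^3\sum_k\osc(B^i;[k,k+1])$. The summands on the right are independent and identically distributed, with Gaussian tails.
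\end{proof}

We will twice use Aldous' decomposition (\cite{Aldous5}; see \cite{CH}, Lemma 6). Cut $\mathcal{T}$ at the branch-point of $\rho$ and two independent $\mu$-random points. The three pieces have Dirichlet $(\frac12,\frac12,\frac12)$ masses $(\Delta_1,\Delta_2,\Delta_3)$. When rooted at the cut point and rescaled to unit mass, they are independent copies of $\mathcal{T}$, independent of the masses.

\section{Spinal decomposition}\label{spinesec}

Let $(t_i,T_i)$ be the atoms of a Poisson process with intensity $4\,dt\,\n(dT)$, $t>0$. For $h>0$, let $S_h$ be the segment $[0,h]$ with $T_i$ grafted at $t_i$ for each $t_i\le h$. We root $S_h$ at $h$ and call $0$ its tip. Its mass $\sigma_h$ satisfies $\E e^{-q\sigma_h}=e^{-4ph}$. Bismut's decomposition (\cite{RY}, Theorem XII.4.7; see also \cite{DLG}, Theorem 4.5) states that, for $F\ge0$,
\begin{equation}\label{bismut}
\n\Big[\int_TF(T,x)\mu(dx)\Big]=\int_0^\infty\E F(S_h,0)\,dh.
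\end{equation}

Each branch-point $b$ of $T$ has two subtrees $T',T''$ above it. Let $T^b$ be the remainder of the tree, marked at $b$. Summing over all $b$ and both orderings of the two subtrees, we have
\begin{equation}\label{branch}
\n\Big[\sum F(T',T'',T^b)\Big]=4\int_0^\infty dh\iint\n(dT')\n(dT'')\,\E F(T',T'',S_h).
\end{equation}
To see this, insert the factor $1=\int_{T'}\mu(dx)/\sigma(T')$ and apply (\ref{bismut}). The sum becomes a sum over the atoms $(t_i,T_i)$, with $T''=T_i$. Mecke's formula, followed by a second use of (\ref{bismut}) for $T'$, gives (\ref{branch}).

Now let $z=-1$ or $z>0$. By Lemma \ref{mlem}(a), $\sum_{t_i\le h}|m_{T_i}(z)|$ is almost surely finite for all $h$. For $x\in\R\cup\{\infty\}$, let $u=u^x$ be the solution of the linear system
\begin{equation}\label{sturm}
u(t)=u(0)+\int_0^tu'(r)dr,\qquad u'(t)=u'(0)+\sum_{t_i\le t}m_{T_i}(z)u(t_i),
\end{equation}
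with $(u(0),u'(0))=(1,x)$ if $x\in\R$, and $(0,1)$ if $x=\infty$. The zeros of $u$ are isolated. Since the Wronskian is constant, $x\mapsto u'(h)/u(h)$ is a M\"obius transformation. When $z=-1$ we write
\[M_h^x:=\frac{u'(h)}{u(h)},\qquad\zeta_h^x:=\#\{t\in(0,h]:u(t)=0\},\qquad D_h:=\sum_{t_i\le h}D(T_i).\]

\begin{lem}\label{osc}
Let $T$ be obtained from $S_h$ by attaching a tree $T_0$ at the tip, where $-z$ is not a Dirichlet eigenvalue of $T_0$, and set $x:=m_{T_0}(z)$. We allow $T_0$ to be a point, in which case $x=0$. Almost surely, the following hold.\\
(a) The number $-z$ is a Dirichlet eigenvalue of $T$ if and only if $u(h)=0$. Otherwise $m_T(z)=u'(h)/u(h)$, and $\psi_z=u/u(h)$ on $[0,h]$.\\
(b) $D(T)=D(T_0)+D_h+\zeta^x_h$.\\
(c) $\zeta_h^y-\zeta_h^\infty\in\{0,1\}$ for every $y\in\R$.
\end{lem}
\begin{proof}
Extend each $f\in H^1[0,h]$ to every attached tree by the appropriate multiple of that tree's function $\psi_z$. The value of $Q_z$ on the extension is
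\begin{equation}\label{spineform}
\int_0^hf'(t)^2dt+\sum_{t_i\le h}m_{T_i}(z)f(t_i)^2+xf(0)^2.
\end{equation}
The space $\mathcal{F}(T)$ is the $Q_z$-orthogonal sum of these extensions and the spaces $\mathcal{F}_0$ of the attached trees. The Euler--Lagrange equation of (\ref{spineform}) is (\ref{sturm}), which gives (a).

By Sturm's theorem, the form (\ref{spineform}) on $\{f(h)=0\}$ has $\zeta_h^x$ non-positive eigenvalues in $L^2[0,h]$. Indeed, its eigenvalues are simple, continuous and strictly decreasing in $h$, and positive for small $h$, and one of them vanishes exactly when $u(h)=0$. (See \cite{HH} for oscillation theory with singular potentials.) This proves (b). The case $x=\infty$ corresponds to the single additional constraint $f(0)=0$, which gives (c).
\end{proof}

The next lemma contains all the smoothness and aperiodicity that we need.

\begin{lem}\label{reg}
Under $\n$,\\
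(a) the law of $(\sigma,M)$ is absolutely continuous on $\R^2$;\\
(b) the law of $M$ has the same null sets as Lebesgue measure;\\
(c) the measures $\n(D=0,M\in\cdot)$ and $\n(D=1,M\in\cdot)$ are not mutually singular.
\end{lem}
\begin{proof}
Fix a tree of unit mass and rescale it to mass $v$. By (\ref{scale}) and Lemma \ref{mlem}(a), the resulting value $M(v)=v^{-1/2}m(-v^{3/2})$ is meromorphic in $v>0$. It has infinitely many poles, and takes every real value between two consecutive ones. This proves (b).

For (a) we use (\ref{branch}). Fix $S_h$ and the shapes of $T'$ and $T''$, and let their masses $v_1,v_2$ vary. By Lemma \ref{osc},
\[(\sigma,M)=\big(\sigma_h+v_1+v_2,\ \gamma(M_1(v_1)+M_2(v_2))\big),\]
where $\gamma$ is a M\"obius transformation. Away from poles, the Jacobian vanishes only where $M_1'(v_1)=M_2'(v_2)$. This is a null set, since $M_2'$ is meromorphic and not constant. So the right-hand side of (\ref{branch}) vanishes for the event that $(\sigma,M)$ lies in a given Lebesgue null set. As $\n$-a.e.\ tree has a branch-point, (a) follows.

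The Dirichlet Green kernel of $\mathcal{T}$ is almost everywhere positive. Hence $\lambda_1$ is simple with a positive eigenfunction, and $-\lambda_1$ is a pole of $m$. For $0<v<\lambda_1^{2/3}$ we have $D=0$, and $M(v)$ runs through $(-\infty,0)$. For slightly larger $v$ we have $D=1$. Thus $\n(D=0,M\in\cdot)$ charges every subset of $(-\infty,0)$ of positive Lebesgue measure, and $\n(D=1)>0$. It follows that the pairs with $D(T')=1$, $D(T'')=0$ and $M(T')+M(T'')<0$ have positive $\n\otimes\n$-measure. Attaching such a pair to a sufficiently short spine produces a tree with $D=1$ and $M<0$. By (\ref{branch}), $\n(D=1,M<0)>0$. Together with (b), this gives (c).
\end{proof}

\section{Quadratic equation for measures}\label{quadsec}

In this section we continue the Laplace transform
\begin{equation}\label{Zdef}
Z(q,s):=\n[\sigma e^{-q\sigma+sN(1)}]=\int_0^\infty e^{-qv}(8\pi v)^{-1/2}\,\E e^{sN(v^{3/2})}\,dv
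\end{equation}
beyond its abscissa of convergence. Fix $s_0\in\R$. By Lemma \ref{expmom}, we can choose $q_0>1$ with $\n[\sigma e^{-(q_0-1)\sigma+(s_0+1)D}]<\infty$.

Let $\mathcal{M}$ be the convolution algebra of complex measures on $\R$, with the total variation norm, and regard $L^1=L^1(\R)$ as an ideal of $\mathcal{M}$. For $\re q>q_0-1$ and $\re s<s_0+1$, define
\begin{align*}
(K_{q,s}f)(B)&:=\int_\R f(dx)\int_0^\infty\E\big[e^{-q\sigma_h+s(D_h+\zeta_h^x)};\ M_h^x\in B\big]dh,\qquad f\in\mathcal{M},\\
\nu_{q,s}(r)(B)&:=\n\big[e^{-q\sigma}(e^{r\sigma}-1)e^{sD};\ M\in B\big].
\end{align*}
We omit the subscripts when $(q,s)=(q_0,s_0)$. Within the domain of convergence,
\begin{equation}\label{Znu}
Z(q-r,s)=\frac{\partial}{\partial r}\int_\R e^{s\one_{\{x\le0\}}}\,\nu_{q,s}(r)(dx).
\end{equation}

\begin{lem}\label{Klem}
(a) $K_{q,s}$ is a bounded operator on $\mathcal{M}$, holomorphic in $(q,s)$, and $|K_{q,s}f|\le K_{\re q,\re s}|f|$. There is a $c>0$ such that $\|Kf\|\ge c\|f\|$ for all $f\ge0$.\\
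(b) If $\re q=q_0$, $\re s=s_0$ and $\eta\in L^1$, then $f\mapsto\eta*K_{q,s}f$ is a compact map from $\mathcal{M}$ to $L^1$.\\
(c) Whenever $\nu_{\re q,\re s}(|r|)$ is finite,
\begin{equation}\label{quad}
\nu_{q,s}(r)=K_{q,s}g_{q,s}(r),\qquad\mbox{where}\quad g_{q,s}(r):=r\delta_0+2\nu_{q,s}(r)*\nu_{q,s}(r).
\end{equation}
\end{lem}
\begin{proof}
We have $|\zeta_h^x-\zeta_h^0|\le1$, and $M_h^x$ is finite for all but countably many $h$. For real $q$ and $s$, (\ref{bismut}) and Lemma \ref{osc} therefore show that the mass of $K_{q,s}\delta_x$ lies within a factor $e^{|s|}$ of $\n[\sigma e^{-q\sigma+sD}]$. The same domination applies, uniformly in $x$, to the Taylor series in $(q,s)$. This proves (a).

For (b), consider the finite measure $e^{-q_0\sigma_h+s_0(D_h+\zeta_h^0)}dh\,d\P$. The mass that it gives to $\{|M_h^x|\ge R\}$ is an upper semicontinuous function of $x$ on the compact circle $\R\cup\{\infty\}$. It decreases to zero as $R\to\infty$, and by Dini's theorem it does so uniformly. Thus $\{K_{q,s}f:\|f\|\le1\}$ is bounded and uniformly tight. After convolution with $\eta$ it is also equicontinuous under translations, and so relatively compact in $L^1$ by the Kolmogorov--Riesz criterion.

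For (c), note that if $k\ge2$, then the last common ancestor of $\mu^{\otimes k}$-almost every $k$-tuple is a branch-point. Writing $\sigma',\sigma''$ for the masses of $T',T''$, and summing as in (\ref{branch}), we get $\sigma^k=\frac12\sum((\sigma'+\sigma'')^k-\sigma'^k-\sigma''^k)$. Hence
\[e^{r\sigma}-1=r\sigma+\frac12\sum(e^{r\sigma'}-1)(e^{r\sigma''}-1).\]
Insert this into the definition of $\nu_{q,s}(r)$. By (\ref{bismut}) and Lemma \ref{osc}, the first term contributes $rK_{q,s}\delta_0$. The quantities $\sigma$, $D$ and $M$ all add when two trees are joined at their roots. So, by (\ref{branch}) and Lemma \ref{osc}, the second term contributes $2K_{q,s}(\nu_{q,s}(r)*\nu_{q,s}(r))$. For real $q,s$ and $r\ge0$ all terms are non-negative, and this case dominates the general one.
\end{proof}

Thus $g_{q,s}(r)$ is a zero of the holomorphic map
\[G(g,r;q,s):=g-r\delta_0-2(K_{q,s}g)*(K_{q,s}g).\]
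The derivative of $G$ in $g$ at this zero is $\mathrm{Id}-L_{q,s}(r)$, where
\[L_{q,s}(r)f:=4\nu_{q,s}(r)*K_{q,s}f.\]
The mass of $\nu(r)$ is a power series in $r$ with non-negative coefficients. Let $r_*\ge1$ be its radius of convergence.

We use the following form of the Krein--Rutman theorem (\cite{Schaefer}, Section V.5, and \cite{dP}). Suppose that a compact operator on $L^1$ maps every non-zero $f\ge0$ to an almost everywhere positive function. Then its spectral radius is positive and is an algebraically simple eigenvalue, and the corresponding eigenvectors of the operator and its adjoint can be chosen almost everywhere positive.

\begin{lem}\label{crit}
Both $r_*$ and $\nu_*:=\nu(r_*)$ are finite, and $1$ is an algebraically simple eigenvalue of $L_*:=L(r_*)$. It has an eigenvector $e>0$, and a dual eigenvector $\ell$ with $\ell(e)=1$ that is strictly positive on non-zero positive measures.
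\end{lem}
\begin{proof}
For $0<r<r_*$, Lemma \ref{Klem} gives $\|\nu(r)\|\ge c(r+2\|\nu(r)\|^2)$. This bounds both $r$ and $\|\nu(r)\|$, and the first assertion follows by monotone convergence.

For $0<r\le r_*$, the measure $\nu(r)$ has an almost everywhere positive density, by Lemma \ref{reg}(b). So the Krein--Rutman theorem applies to $L(r)$ on $L^1$. Let $\vartheta_r$ be the spectral radius and $\ell_r$ the dual eigenvector. Since $L(r)$ maps $\mathcal{M}$ into $L^1$, its non-zero eigenvalues and their multiplicities are the same on both spaces. We extend $\ell_r$ to $\mathcal{M}$ by $\ell_r(f):=\vartheta_r^{-1}\ell_r(L(r)f)$.

For $r<r_*$, differentiating (\ref{quad}) gives $g'(r)=\delta_0+L(r)g'(r)$, where $g'(r)\ge0$. Applying $\ell_r$ shows that $\vartheta_r<1$. As $L(r)\to L_*$ in norm and isolated eigenvalues persist under perturbation, $\vartheta_{r_*}\le1$. If $\vartheta_{r_*}<1$, the implicit function theorem would continue $g(r)$, and hence the mass of $\nu(r)$, holomorphically through $r_*$. This would contradict Pringsheim's theorem.
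\end{proof}

\begin{lem}\label{nonres}
Let $\kappa\in\R$ and $y\in[-\pi,\pi]$. If $(\kappa,y)\ne(0,0)$, then $\mathrm{Id}-L_{q_0+i\kappa,s_0+iy}(r_*)$ is invertible. The inverses are uniformly bounded outside any neighbourhood of $(0,0)$.
\end{lem}
\begin{proof}
Write $\tilde\nu$ and $\tilde L$ for $\nu_{q,s}(r_*)$ and $L_{q,s}(r_*)$ at $(q,s)=(q_0+i\kappa,s_0+iy)$. The density of $\tilde\nu$ with respect to $\nu_*$ is the conditional expectation of $e^{-i\kappa\sigma+iyD}$ given $M$, under a finite measure equivalent to $\n$. Thus $|\tilde\nu|\le\nu_*$, with equality only if $e^{-i\kappa\sigma+iyD}$ is $\n$-a.e.\ a function of $M$. If $\kappa\ne0$, equality would confine $\sigma$ to a countable set depending on $M$, contrary to Lemma \ref{reg}(a). If $\kappa=0$ and $y\ne0$, it would contradict Lemma \ref{reg}(c).

So $\nu_*-|\tilde\nu|$ is a non-zero positive measure. If $\tilde Lf=f\ne0$, then
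\[\ell(|f|)\le\ell\big(4|\tilde\nu|*K|f|\big)<\ell(L_*|f|)=\ell(|f|),\]
which is impossible. As $\tilde L$ is compact, $\mathrm{Id}-\tilde L$ is invertible.

The operator $\tilde L$ is norm continuous in $(\kappa,y)$, so it remains to consider large $|\kappa|$. Let $\varrho_k(v,x)$ be the density of $(\sigma,M)$ under $e^{-q_0\sigma}(e^{r_*\sigma}-1)e^{s_0D}\one_{\{D=k\}}\n$. Then $\sum_k\iint\varrho_k<\infty$, and
\[\|\tilde\nu\|\le\sum_k\int_\R\Big|\int_0^\infty e^{-i\kappa v}\varrho_k(v,x)dv\Big|dx.\]
By the Riemann--Lebesgue lemma and dominated convergence, this tends to zero as $|\kappa|\to\infty$. Hence $\|\tilde L\|\to0$, uniformly in $y$.
\end{proof}

Set $\Lambda_0:=q_0-r_*$, which is the abscissa of convergence of $Z(\cdot,s_0)$.

\begin{propn}\label{cont}
Let $y\in[-\pi,\pi]$. For every sufficiently small $\varepsilon>0$ there is a neighbourhood $U$ of $s_0+iy$ such that the following holds uniformly for $s\in U$.\\
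(a) If $y\ne0$, then $Z(\cdot,s)$ has a bounded holomorphic extension to $\{\re q>\Lambda_0-2\varepsilon\}$.\\
(b) If $y=0$, then $Z(\cdot,s)$ extends holomorphically to this half-plane cut along $\Lambda(s)+(-\infty,0]$. The extension is bounded outside the disc $|q-\Lambda_0|<4\varepsilon$, and inside the disc
\[Z(q,s)=\frac{H(\sqrt{q-\Lambda(s)},s)}{\sqrt{q-\Lambda(s)}}.\]
Here $\Lambda$ and $H$ are holomorphic near $s_0$ and $(0,s_0)$ respectively, and real for real arguments. Moreover $\Lambda(s_0)=\Lambda_0$, $H(0,s_0)>0$, and $|\Lambda(s)-\Lambda_0|\le\varepsilon/10$ on $U$.
\end{propn}
\begin{proof}
We first record a consequence of H\"older's inequality, applied between the points $(\Lambda_0+\eta/2,s_0)$ and $(q_0,s_0+1)$. For each $\eta>0$ there is an $\eta'>0$ such that (\ref{Zdef}) converges absolutely and is bounded on
\begin{equation}\label{holder}
\{\re q\ge\Lambda_0+\eta,\ \re s\le s_0+\eta'\}.
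\end{equation}
In particular, for $0<r_1<r_*$, the function $(r,s)\mapsto g_{q_0+i\kappa,s}(r)$ is holomorphic near $(r_1,s_0+iy)$. Its value at that point tends to $g_{q_0+i\kappa,s_0+iy}(r_*)$ as $r_1\uparrow r_*$.

Suppose that $(\kappa,y)\ne(0,0)$. By Lemma \ref{nonres} and the implicit function theorem, the equation $G(g,r;q_0+i\kappa,s)=0$ has a unique solution near $g_{q_0+i\kappa,s_0+iy}(r_*)$ for each $(r,s)$ near $(r_*,s_0+iy)$, and this solution is holomorphic. By the preceding paragraph it continues $g_{q_0+i\kappa,s}(r)$. Through (\ref{Znu}), it continues $Z$ to a neighbourhood of $(\Lambda_0+i\kappa,s_0+iy)$. The base solutions and the derivatives of $G$ are bounded uniformly in $\kappa$. So the size of the neighbourhood and the bound on $Z$ are uniform when $(\kappa,y)$ stays away from $(0,0)$. Taking $\eta$ smaller than this size, the local extensions all overlap (\ref{holder}) and fit together. This proves (a), and also (b) away from $q=\Lambda_0$.

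Now take $(\kappa,y)=(0,0)$, and write $g=g(r_*)+\xi e+w$ with $\ell(w)=0$. On $\ker\ell$ the operator $\mathrm{Id}-L_*$ is invertible. So the component of the equation $G(g,r;q_0,s)=0$ in $\ker\ell$ determines $w$ locally as a holomorphic function of $(\xi,r,s)$, with $w=\partial_\xi w=0$ at $(0,r_*,s_0)$. The remaining equation is $\tilde G(\xi,r,s):=\ell(G)=0$, and at $(0,r_*,s_0)$ we have
\[\tilde G=\partial_\xi\tilde G=0,\qquad\partial_r\tilde G=-\ell(\delta_0)<0,\qquad\partial_\xi^2\tilde G=-4\ell(Ke*Ke)<0.\]
We can therefore solve for $r$ as a function of $(\xi,s)$, and for $s=s_0$ this function has a non-degenerate maximum at $\xi=0$. By the holomorphic Morse lemma with a parameter, there is a change of variable $\xi=\xi(\tau,s)$ after which it reads $r=r_*(s)-\tau^2$, with $r_*(s_0)=r_*$. We choose the sign so that $\partial_\tau\xi(0,s_0)<0$.

The solutions near $g(r_*)$ are thus $\hat g(\pm\sqrt{r_*(s)-r},s)$, where $\hat g$ is holomorphic and $\partial_\tau\hat g(0,s_0)$ is a negative multiple of $e$. Since $\ell(g(r))<\ell(g(r_*))$ for $r<r_*$, the branch that continues $g_{q_0,s}(r)$ is the one with the plus sign. By (\ref{Znu}), part (b) holds with $\Lambda(s):=q_0-r_*(s)$ and
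\[H(\tau,s):=-\frac12\int_\R e^{s\one_{\{x\le0\}}}\big(K_{q_0,s}\partial_\tau\hat g(\tau,s)\big)(dx).\qedhere\]
\end{proof}

\section{Spectral asymptotics}\label{specsec}

Throughout this section we write $v:=\lambda^{2/3}$ and $f_s(v):=\E e^{sN(\lambda)}$. Proposition \ref{cont} gives no decay of $Z$ along vertical lines. We therefore invert a smoothed transform, and remove the smoothing by using the monotonicity of $N$.

\begin{proof}[Proof of Theorem \ref{second}(a) and (b)]
Fix $s_0\in\R$ and $y\in[-\pi,\pi]$. Choose an $\varepsilon$ for which Proposition \ref{cont} applies both at $s_0+iy$ and at $s_0$, and let $s$ be near one of these two points. Put $F_s(v):=(8\pi v)^{-1/2}f_s(v)\one_{\{v>0\}}$. Let $k_\delta$ be the triangular probability density on $[-\delta,\delta]$, where $\delta\le1$. Its Laplace transform is $(\sinh(q\delta/2)/(q\delta/2))^2$, whose modulus has integral $O(\delta^{-1})$ along any fixed vertical line.

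Apply the inversion formula to $F_s*k_\delta$, and move the contour to $\re q=\Lambda_0-\varepsilon$. This gives
\[(F_s*k_\delta)(v)=(h_s*k_\delta)(v)+O\big(\delta^{-1}e^{(\Lambda_0-\varepsilon)v}\big).\]
In case (a) of the proposition $h_s=0$. In case (b), $h_s$ is the contribution of the cut:
\begin{equation}\label{hankel}
h_s(v)=\frac{e^{\Lambda(s)v}}{2\pi}\int_0^{\varepsilon+\re\Lambda(s)-\Lambda_0}e^{-tv}\,\frac{H(i\sqrt t,s)+H(-i\sqrt t,s)}{\sqrt t}\,dt.
\end{equation}
Both $h_s(v)$ and $h_s'(v)$ are $O(e^{(\Lambda_0+\varepsilon/10)v})$. Taking $\delta:=e^{-\varepsilon v/2}$ and $R_v:=e^{(\Lambda_0-2\varepsilon/5)v}$, we obtain
\begin{equation}\label{smooth}
(F_s*k_\delta)(w)=h_s(v)+O(R_v),\qquad|w-v|\le2\delta.
\end{equation}

Choose a real $s_1>s_0$ with $s_1\ne0$, close enough to $s_0$ for (\ref{smooth}) to hold. The function $f_{s_1}$ is positive and monotone. Using (\ref{smooth}) at $w=v\pm2\delta$, and the fact that $w^{-1/2}=v^{-1/2}(1+O(\delta))$ for $|w-v|\le3\delta$, we find that
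\[(8\pi v)^{-1/2}f_{s_1}(w)=h_{s_1}(v)+O(R_v),\qquad|w-v|\le\delta.\]
If $\re s\le s_1$, then $|f_s|\le f_{s_1}$. Also, for integers $0\le k\le k'$,
\[|e^{sk'}-e^{sk}|\le|e^s-1|\sum_{j=k}^{k'-1}e^{s_1j}=\frac{|e^s-1|}{|e^{s_1}-1|}\,|e^{s_1k'}-e^{s_1k}|.\]
Since $N$ is monotone, it follows that
\[|f_s(w)-f_s(v)|\le C|f_{s_1}(w)-f_{s_1}(v)|=O(v^{1/2}R_v),\qquad|w-v|\le\delta.\]
Combining this with (\ref{smooth}) at $w=v$ gives
\[F_s(v)=h_s(v)+O(R_v),\]
uniformly for $s$ in a neighbourhood of $s_0+iy$.

For $y\ne0$, this and a compactness argument prove (b). For $y=0$, the error is exponentially smaller than $|e^{\Lambda(s)v}|$. The numerator in the integrand of (\ref{hankel}) is holomorphic in $t$, so Watson's lemma gives (a) near $s_0$, with $A_0(s)=\sqrt8H(0,s)$. The functions obtained for different $s_0$ agree on overlaps, because the expansion determines them on $\R$.
\end{proof}

If we omit the factor $e^{s\one_{\{x\le0\}}}$ in (\ref{Znu}), the same proof gives (a) for $N^D$, with the same $\Lambda$ and different $A_j$. Taking logarithms near $s=0$ and applying Cauchy's formula, we see that the $k$th cumulants of $N(\lambda)$ and $N^D(\lambda)$ have complete expansions of the form
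\begin{equation}\label{cum}
\Lambda^{(k)}(0)v+a_{k,0}+a_{k,1}v^{-1}+a_{k,2}v^{-2}+\cdots.
\end{equation}
In particular $C_0=\Lambda'(0)$ and $V_0=\Lambda''(0)$.

\begin{proof}[Proof of Theorem \ref{second}(c)]
Fix a real $s$, and weight $\P$ by $e^{sN(\lambda)}/f_s(v)$. By (a) and Cauchy's formula, the variance of $N(\lambda)$ under the weighted law is $\Lambda''(s)v+O(1)$. If $\Lambda''(s)=0$, this variance is bounded. Then $|f_{s+iy}(v)|\ge f_s(v)/2$ for a fixed small $y>0$ and all large $v$, contrary to (b). Hence $\Lambda''>0$.

To find the range of $\Lambda'$, note that for every $a>0$ both $\{N(a)=1\}$ and $\{N(a)\ge2\}$ have positive probability. This follows from the full support of the Brownian excursion. The first event occurs if $\mathrm{diam}\,\mathcal{T}<1/a$. The second occurs if $W$ is within distance $1$ of $R\min(t,1-t)$ with $R$ large. In that case the height of the projection onto the arc from $\rho$ to $[1/2]$ is a function with energy $O(R)$ and $\mu$-variance at least $cR^2$.

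Fix $L>0$, and let $v>L$. Apply Aldous' decomposition repeatedly to every piece of mass at least $L/v$. If all the Dirichlet triples used have all entries at least $1/4$, we end with $k\in[v/L,4v/L]$ pieces, with masses in $[L/(4v),L/v)$. This takes fewer than $4v/L$ steps, so it has probability at least $c^{4v/L}$. Given the triples, the pieces are independent rescaled copies of $\mathcal{T}$. The domain $\mathcal{F}$ has codimension $k-1$ in the direct sum of their domains, so their counting functions $N_i$ satisfy
\[\sum_{i=1}^k(N_i(\lambda)-1)\le N(\lambda)\le\sum_{i=1}^kN_i(\lambda).\]
Apply the previous paragraph to each piece, with $a=L^{3/2}$ and with $a=(L/4)^{3/2}$. This shows that both $\P(N(\lambda)\le4v/L)$ and $\P(N(\lambda)\ge v/L)$ are at least $e^{-C_Lv}$. Therefore $\Lambda(s)\ge4s/L-C_L$ for $s<0$, and $\Lambda(s)\ge s/L-C_L$ for $s>0$. So $\inf\Lambda'\le4/L$ and $\sup\Lambda'\ge1/L$ for every $L$. Since $\Lambda$ is non-decreasing and strictly convex, $\Lambda'(\R)=(0,\infty)$.
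\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
With $s=s_x$, Fourier inversion gives
\[\P(N(\lambda)=k)=\frac1{2\pi}\int_{-\pi}^\pi e^{-(s+iy)xv}f_{s+iy}(v)\,dy.\]
Fix a small $y_0$. By Theorem \ref{second}(b), the range $|y|\ge y_0$ contributes $O(e^{-(I(x)+\varepsilon)v})$. For $|y|\le y_0$, insert Theorem \ref{second}(a). The exponent is $v$ times
\[\Lambda(s+iy)-(s+iy)x=-I(x)-\tfrac12\Lambda''(s)y^2+O(|y|^3),\]
and $\Lambda''(s)$ is bounded away from zero. Laplace's method now gives the stated expansion, uniformly in $x$.
\end{proof}

\section{Identification of the constants}\label{constsec}

In view of (\ref{cum}), Theorem \ref{first} will follow once we have computed $C_0$, the constant term in the mean, and $V_0$. We start with $z=1$, where the Dirichlet-to-Neumann map is positive. Under $\n$ we abbreviate $m(1)$ to $m$.

\begin{propn}\label{ode}
The problems (\ref{Phi}) and (\ref{Psi}) have unique solutions, $\alpha$ and $\beta$ are finite, and
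\begin{equation}\label{levy}
\n[1-e^{-\theta m}]=2^{-2/3}\Phi(2^{1/3}\theta),\qquad\theta>0.
\end{equation}
Furthermore, $\E m(z)\le Cz^{1/3}$ for all $z>0$, and as $q\downarrow0$,
\begin{equation}\label{twoterm}
\n[e^{-q\sigma}m]=2^{-1/3}\alpha-2^{1/3}\beta p+o(p).
\end{equation}
\end{propn}
\begin{proof}
For either problem, the difference $\delta$ of two solutions satisfies $\delta''=a\delta$ for some function $a\ge0$. So $|\delta|$ is convex. It vanishes at $0$ and grows sublinearly, and is therefore zero. This proves uniqueness.

For $q>0$, set
\[\phi_q(\theta):=\n[1-e^{-q\sigma-\theta m}],\qquad\chi_q(\theta):=4p\,\partial_q\phi_q(\theta)=4p\,\n[\sigma e^{-q\sigma-\theta m}].\]
By (\ref{ito}), $\chi_q$ is the Laplace transform of a probability measure. By Lemma \ref{osc}(a), $m_h:=m_{S_h}(1)$ satisfies the Riccati equation
\[m_h=\sum_{t_i\le h}m_{T_i}(1)-\int_0^hm_t^2dt.\]
The compensation formula therefore gives, for $\theta>0$,
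\[\frac{d}{dh}\E e^{-q\sigma_h-\theta m_h}=\E\big[(\theta m_h^2-4\phi_q(\theta))e^{-q\sigma_h-\theta m_h}\big].\]
Integrating over $h>0$ and applying (\ref{bismut}), we obtain
\begin{equation}\label{chi}
\theta\chi_q''=4\phi_q\chi_q-4p.
\end{equation}
This says that $\theta\phi_q''-2\phi_q^2+q$ does not depend on $q$.

To find its value, let $q\to\infty$. Since $m\le\sigma$, we have $|\phi_q''|\le\n[\sigma^2e^{-q\sigma}]\to0$. Also $m/\sigma\to1$ in probability as $\sigma\to0$, so
\[4p(\phi_q(\theta)-p)=4p\,\n[e^{-q\sigma}(1-e^{-\theta m})]\to\theta.\]
Thus $2\phi_q^2-q\to\theta$, and so $\theta\phi_q''=2\phi_q^2-q-\theta$ for every $q>0$. Letting $q\downarrow0$, we see that $\phi_0(\theta):=\n[1-e^{-\theta m}]$ satisfies
\[\theta\phi_0''=2\phi_0^2-\theta.\]
As $\phi_0$ is concave, $2\phi_0^2\le\theta$. As $\phi_0''\ge-1$, the derivative $\phi_0'(0+)=\n[m]$ is finite. Hence (\ref{levy}) defines a solution of (\ref{Phi}), and $\n[m]=2^{-1/3}\alpha$.

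Next, $\chi_q\le1$ and $\phi_q\le p+\theta\n[m]$, so (\ref{chi}) gives $\chi_q''\le4\n[m]$. The probability measures with transforms $\chi_q$ thus have uniformly bounded second moments. By (\ref{chi}), any limit point as $q\downarrow0$ has a transform satisfying $\theta\chi''=4\phi_0\chi$. This proves the existence of $\Psi$, and shows that $\chi_q(\theta)\to\Psi(2^{1/3}\theta)$. By uniform integrability, $\beta$ is finite and $\chi_q'(0)\to-2^{1/3}\beta$. Since $\frac{d}{dp}\n[e^{-q\sigma}m]=\chi_q'(0)$, we get (\ref{twoterm}).

Finally, by (\ref{scale}),
\[C\ge-\chi_q'(0)=\frac{4p}{\sqrt{8\pi}}\int_0^\infty e^{-qv}\,\E m(v^{3/2})\frac{dv}{v}.\]
Restricting the integral to $[1/q,2/q]$ and using the monotonicity of $m(\cdot)$ gives $\E m(q^{-3/2})\le Cq^{-1/2}$.
\end{proof}

The constant term comes from comparing Dirichlet conditions at a leaf and at a branch-point.

\begin{propn}\label{onethird}
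As $\lambda\to\infty$,
\[\E N(\lambda)=C_0\lambda^{2/3}+\tfrac13+O(\lambda^{-2/3}),\qquad\E N^D(\lambda)=C_0\lambda^{2/3}+O(\lambda^{-2/3}).\]
\end{propn}
\begin{proof}
By (\ref{cum}), these expansions hold with some constant terms $a$ and $a^D$. By Lemma \ref{mlem}(c) and invariance under random re-rooting, for $z\ge1$,
\[\E\frac1{m(z)}=\int_0^\infty\frac{\E N(\lambda)}{(z+\lambda)^2}d\lambda\le Cz^{-1/3}.\]
Together with $\E m(z)\le Cz^{1/3}$ and Jensen's inequality, this gives
\begin{equation}\label{logm}
\E\ln m(z)=\tfrac13\ln z+O(1),\qquad z\ge1.
\end{equation}
On the other hand, integrating the identity of Lemma \ref{mlem}(c) over $[1,z]$ shows that $\E\ln m(z)=(a-a^D+o(1))\ln z$. Hence $a-a^D=1/3$.

Now root $\mathcal{T}$ at the cut point of Aldous' decomposition. The Dirichlet counting function and the Dirichlet-to-Neumann map become
\[\sum_{i=1}^3N_i^D(\lambda\Delta_i^{3/2})\qquad\mbox{and}\qquad\tilde m(z):=\sum_{i=1}^3\Delta_i^{-1/2}m_i(z\Delta_i^{3/2}),\]
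where the index $i$ refers to the rescaled pieces. Since $\sum\Delta_i=1$, bounded convergence shows that the first sum has mean $C_0\lambda^{2/3}+3a^D+o(1)$. We have $\E\tilde m(z)\le Cz^{1/3}$. Keeping only the term with the largest $\Delta_i$ gives $\E[1/\tilde m(z)]\le Cz^{-1/3}$ for $z\ge1$. So (\ref{logm}) holds for $\tilde m$, and the same argument gives $a-3a^D=1/3$. Therefore $a^D=0$ and $a=1/3$.
\end{proof}

For $q\ge0$, define
\[\omega(q):=\int_0^\infty e^{-qv}\big(\E N^D(v^{3/2})-C_0v\big)\,\n(\sigma\in dv).\]
By (\ref{small}) and Proposition \ref{onethird}, the bracket is $O(\min(v,v^{-1}))$. So $\omega$ and $\omega'$ are bounded and continuous on $[0,\infty)$. By scaling,
\begin{equation}\label{omega}
\n[e^{-q\sigma}N^D(\lambda)]=\frac{C_0\lambda^{2/3}}{4p}+\lambda^{1/3}\omega(q\lambda^{-2/3}).
\end{equation}

\begin{propn}\label{weyl}
We have $\displaystyle C_0=\frac{\sqrt3}{2\pi}\,2^{-1/3}\alpha$ and $\displaystyle\omega(0)=-\frac{\sqrt3}{8\pi}\,2^{1/3}\beta$.
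\end{propn}
\begin{proof}
Let $z>0$, and let $u$ solve (\ref{sturm}) with $x=0$. The solution that vanishes at $h$ is proportional to $u(t)\int_t^hu^{-2}$. Hence the Dirichlet resolvent kernel of $S_h$, on the diagonal at the tip, equals $\int_0^hu^{-2}$. By (\ref{bismut}),
\begin{align*}
\n\Big[e^{-q\sigma}\sum_j\frac1{z+\lambda_j}\Big]&=\int_0^\infty\E\Big[e^{-q\sigma_h}\int_0^h\frac{dt}{u(t)^2}\Big]dh\\
&=\frac1{4p}\int_0^\infty\E\Big[\frac{e^{-q\sigma_t}}{u(t)^2}\Big]dt=\frac1{4p}\,\n[e^{-q\sigma}m'(z)].
\end{align*}
The last step uses (\ref{bismut}) again, with Lemmas \ref{osc}(a) and \ref{mlem}(a). Integrating over $z\in(0,1)$ gives the exact identity
\[\int_0^\infty\frac{\n[e^{-q\sigma}N^D(\lambda)]}{\lambda(1+\lambda)}\,d\lambda=\frac{\n[e^{-q\sigma}m]}{4p}.\]
For $\gamma=1/3$ and $\gamma=2/3$ we have $\int_0^\infty\lambda^{\gamma-1}(1+\lambda)^{-1}d\lambda=2\pi/\sqrt3$. By (\ref{omega}) and dominated convergence, the left-hand side is therefore
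\[\frac{2\pi}{\sqrt3}\Big(\frac{C_0}{4p}+\omega(0)+o(1)\Big)\]
as $q\downarrow0$. Comparison with (\ref{twoterm}) completes the proof.
\end{proof}

This establishes Theorem \ref{first}(a). Part (b) follows from Proposition \ref{weyl}, the positivity of $\Lambda''(0)$, and the next result.

\begin{propn}
We have $V_0=C_0/3-4\omega(0)^2$.
\end{propn}
\begin{proof}
We represent $D$ as a number of points of the tree, and count pairs of them. For $x\in T$, let $T_x$ be the subtree of descendants of $x$, and $T^x$ the remainder, marked at $x$. Call $x\ne\rho$ \emph{nodal} if $1$ is a Dirichlet eigenvalue of $T_x$. By Lemma \ref{osc}(a) with $z=-1$, the nodal points on a spine are the zeros $\tau_1<\tau_2<\dots$ of $u^0$.

We claim that, $\n$-a.e., $D$ is the number of nodal points. Choose independent $\mu$-random points $x_1,x_2,\dots$, and apply (\ref{bismut}) and Lemma \ref{osc}(b) successively to the components containing them. This shows that $D$ is the number of nodal points on the subtree spanned by $\rho,x_1,\dots,x_k$, plus the sum of $D$ over the components of its complement. The largest height of a component tends to zero as $k\to\infty$. By (\ref{small}), the components eventually have $D=0$ and contain no nodal points, which proves the claim.

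Insert the factor $1=\int_{T_x}d\mu/\sigma(T_x)$, and use (\ref{bismut}) and the strong Markov property at $\tau_k$. For $F\ge0$ this gives
\begin{equation}\label{palm}
\n\Big[\sum_{x\text{ nodal}}F(T_x,T^x)\Big]=\sum_{k\ge1}\int_0^\infty\E\Big[\frac{F(S_{\tau_k},\tilde S_h)}{\sigma_{\tau_k}}\Big]dh,
\end{equation}
where $\tilde S$ is an independent copy of $S$. Here every $\tau_k$ is almost surely finite. Indeed, by Lemma \ref{reg}(b), the form (\ref{spineform}) is negative with positive probability on a fixed bump function supported in a unit interval, and disjoint intervals are independent.

For $x\in\{0,\infty\}$, set
\[R_x:=4p\int_0^\infty\E[e^{-q\sigma_h}\zeta_h^x]\,dh,\qquad\Pi_x:=4p\int_0^\infty\E[e^{-q\sigma_h};\ M_h^x\le0]\,dh.\]
Also put $Z_1:=\n[e^{-q\sigma}D]=C_0/(4p)+\omega(q)$ and $Z_2:=\n[e^{-q\sigma}D(D-1)]$. By (\ref{palm}), $4pZ_1=\sum_k\E[e^{-q\sigma_{\tau_k}}/\sigma_{\tau_k}]$. The strong Markov property gives $R_0=\sum_k\E e^{-q\sigma_{\tau_k}}$. Therefore, as $q\downarrow0$,
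\begin{equation}\label{Rzero}
R_0=-\frac{d}{dq}(4pZ_1)=-\frac{\omega(q)}{p}+O(p).
\end{equation}

Consider an ordered pair of distinct nodal points. If neither is an ancestor of the other, they lie in the two subtrees above a unique branch-point. By (\ref{branch}), such pairs contribute $4Z_1^2/(4p)$ to $Z_2$. Otherwise, let $x$ be the point further from the root. The solution $u$ vanishes at $x$, so the nodal points between $x$ and $\rho$ are counted by $\zeta^\infty$ along the spine of $T^x$. By (\ref{palm}), such pairs contribute $2Z_1R_\infty$. Thus
\begin{equation}\label{Ztwo}
Z_2=\frac{Z_1^2}{p}+2Z_1R_\infty.
\end{equation}

It remains to compare $R_0$ and $R_\infty$. Suppose that $u^\infty(h)\ne0$, as holds for almost every $h$. As in Lemma \ref{mlem}(b), $\zeta_h^0-\zeta_h^\infty$ is the indicator that the form (\ref{spineform}), with $x=0$, is non-positive on the solution with $f(0)=1$ and $f(h)=0$. The value of the form on this solution is $M_h^\infty$ for the reversed spine. The Poisson process on $[0,h]$ is invariant under reversal, so $R_0-R_\infty=\Pi_\infty$. The strong Markov property at $\tau_1$ gives
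\[|\Pi_0-\Pi_\infty|\le1-\E e^{-q\sigma_{\tau_1}}\to0.\]
By (\ref{bismut}) and Proposition \ref{onethird}, $\Pi_0=4p\,\n[\sigma e^{-q\sigma}(N(1)-D)]\to1/3$. Hence $R_\infty=R_0-1/3+o(1)$. Substituting this and (\ref{Rzero}) into (\ref{Ztwo}), we find that
\[Z_2=\frac{C_0^2}{16p^3}-\Big(4\omega(0)^2+\frac{2C_0}3\Big)\frac1{4p}+o(p^{-1}).\]

On the other hand, (\ref{cum}) and Proposition \ref{onethird} show that the conditional mean of $D(D-1)$ given $\sigma=v$ is $C_0^2v^2+(V_0-C_0)v+O(1)$ for $v\ge1$. By (\ref{small}) it is $O(v)$ for $v\le1$. So (\ref{ito}) gives
\[Z_2=\frac{C_0^2}{16p^3}+\frac{V_0-C_0}{4p}+O(1).\]
Comparing the two expansions proves the result.
\end{proof}

We finish with the bounds on $C_0$ quoted in the introduction. By (\ref{levy}), $\Phi(t)=\int(1-e^{-tx})\pi(dx)$ for a positive measure $\pi$ on $(0,\infty)$. From $\Phi''=\Phi\cdot(\Phi/t)-1$ and induction, $\Phi$ is smooth up to $0$. Comparing Taylor coefficients, the moments $\pi_k:=\int x^k\pi(dx)$ satisfy $\pi_1=\alpha$, $\pi_2=1$ and
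\[k\pi_{k+1}=\sum_{j=1}^{k-1}\binom kj\pi_j\pi_{k-j},\qquad k\ge2.\]
Thus $(\pi_3,\pi_4,\pi_5,\pi_6)=(\alpha^2,2\alpha,2\alpha^3+\frac32,8\alpha^2)$. The Hankel determinants
\[\det(\pi_{i+j+1})_{i,j=0}^2=(\alpha^3-\tfrac32)(\alpha^3+1),\qquad\det(\pi_{i+j+2})_{i,j=0}^2=-4\alpha^6+8\alpha^3-\tfrac94\]
must be non-negative. Hence $3/2\le\alpha^3\le1+\sqrt7/4$, and so $0.250<C_0<0.260$. The approximate values given in the introduction come from evaluating larger determinants of this kind numerically, for $\Phi$ and for $\Psi$. They are not used in any proof.

\begin{thebibliography}{99}

\bibitem{Aldous2} D. Aldous, \emph{The continuum random tree. II. An overview}, Stochastic analysis (Durham, 1990), London Math. Soc. Lecture Note Ser. 167, Cambridge Univ. Press, 1991, 23--70.

\bibitem{Aldous5} D. Aldous, \emph{Recursive self-similarity for random trees, random triangulations and Brownian excursion}, Ann. Probab. \textbf{22} (1994), 527--545.

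\bibitem{AEW} S. Athreya, M. Eckhoff and A. Winter, \emph{Brownian motion on $\mathbb{R}$-trees}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3115--3150.

\bibitem{CCH} P. H. A. Charmoy, D. A. Croydon and B. M. Hambly, \emph{Central limit theorems for the spectra of classes of random fractals}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1503.06028.

\bibitem{CH} D. A. Croydon and B. M. Hambly, \emph{Self-similarity and spectral asymptotics for the continuum random tree}, Stochastic Process. Appl. \textbf{118} (2008), 730--754; arXiv:1210.6190.

\bibitem{CHstable} D. A. Croydon and B. M. Hambly, \emph{Spectral asymptotics for stable trees}, Electron. J. Probab. \textbf{15} (2010); arXiv:1006.1570.

\bibitem{CLG} N. Curien and J.-F. Le Gall, \emph{The harmonic measure of balls in random trees}, Ann. Probab. \textbf{45} (2017), 147--209.

\bibitem{DGM} M. Drmota, B. Gittenberger and J. F. Morgenbesser, \emph{Infinite systems of functional equations and Gaussian limiting distributions}, Proceedings of AofA'12, Discrete Math. Theor. Comput. Sci. Proc., 2012.

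\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields \textbf{131} (2005), 553--603.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge Univ. Press, 2009.

\bibitem{FL} H. L. Frisch and S. P. Lloyd, \emph{Electron levels in a one-dimensional random lattice}, Phys. Rev. \textbf{120} (1960), 1175--1189.

\bibitem{HH} M. Homa and R. Hryniv, \emph{Comparison and oscillation theorems for singular Sturm--Liouville operators}, Opuscula Math. \textbf{34} (2014), 97--113.

\bibitem{Kigami} J. Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. \textbf{128} (1995), 48--86.

\bibitem{dP} B. de Pagter, \emph{Irreducible compact operators}, Math. Z. \textbf{192} (1986), 149--153.

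\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer, 1999.

\bibitem{Schaefer} H. H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\bibitem{Schap} P. Schapotschnikow, \emph{Eigenvalue and nodal properties on quantum graph trees}, Waves Random Complex Media \textbf{16} (2006), 167--178.

\bibitem{Stinch} R. B. Stinchcombe, \emph{Conductivity and spin-wave stiffness in disordered systems: an exactly soluble model}, J. Phys. C \textbf{7} (1974), 179--203.

\end{thebibliography}

\end{document}
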